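\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbf E}
\newcommand{\Eb}{\overline{\mathbf E}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Cs}{C_{\rm sum}}
\newcommand{\nd}{\mathsf n}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Sum Capacity of Gaussian Multiple Access Channels with Memory and Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$-user Gaussian Multiple Access Channel (MAC) with stationary colored noise and output feedback. We give an inner and an outer bound on its capacity region, neither of which involves a limit over blocklengths. The outer bound holds for all codes, linear or not. It is proved by transforming the outputs causally into a white Gaussian sequence. The two bounds allow us to:
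\begin{itemize}
\item Find the sum capacity in closed form, for equal powers of any size, for a class of ARMA noises of arbitrary order whose memory acts at a lag divisible by $2K$ (an even lag, for two users). The sum-capacity formulas of Ozarow and of Sula, Gastpar and Kramer for white noise, and Kim's formula for one user with first-order ARMA noise, are special cases.
\item Show that the lag matters. With two or more users, the sum capacity is strictly smaller when the same memory acts at lag one.
\item Show that, for every noise filter in our model, the sum capacity of $K$ users of power $P$ is $\frac12\log(KP\log K)+o(1)$ as $K\to\infty$, when the noise has unit prediction error.
\end{itemize}
\end{abstract}

\section{Introduction}

Feedback can help the senders of a MAC in two ways. It lets them correlate their inputs, and, when the channel has memory, it lets them exploit the correlation of the noise. We first recall what is known about each effect.

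Gaarder and Wolf \cite{GW} showed that feedback can enlarge the capacity region of a memoryless MAC. Cover and Leung \cite{CL} gave an achievable region, which Willems \cite{Willems} proved optimal for a class of channels. Ozarow \cite{Ozarow} found the capacity region of the two-user MAC with white Gaussian noise by extending the Schalkwijk--Kailath scheme \cite{SK}. Kramer \cite{Kramer02} extended the scheme to $K$ users. For equal powers, his sum rate was shown to be the best among linear codes in \cite{AWKJ}, and among all codes by Sula, Gastpar and Kramer \cite{SGK}. These converses rest on the dependence balance argument of Hekstra and Willems \cite{HW}; see also \cite{KG,GK}.

For one user and colored Gaussian noise, Butman \cite{Butman} studied linear schemes, and Cover and Pombra \cite{CP} gave a multi-letter capacity formula. Kim \cite{Kim06,Kim10} obtained a closed form for first-order autoregressive moving-average (ARMA) noise.

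Much less is known when both effects are present. Without feedback, the Gaussian MAC with memory was solved by Cheng and Verd\'u \cite{CV}. With feedback, Pombra and Cover \cite{PC} and Ordentlich \cite{Ord} showed that the gain is at most a factor of two. Permuter and Weissman \cite{PW}, building on Kramer \cite{Kramer03}, characterized the feedback capacity region of a class of finite-state MACs by a limit of directed informations. They evaluated it for a multiplexer followed by a point-to-point channel, where the senders gain nothing by cooperating. Pointing to the point-to-point ARMA results, they asked for other MACs with memory and feedback whose capacity can be computed explicitly, together with optimal coding schemes.

In this work we answer that question, for the sum capacity, for a class of Gaussian MACs. To our knowledge, this is the first exact feedback sum capacity of a MAC with colored Gaussian noise. As an example, let $K$ users of power $P$ face the noise
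\[
Z_i+\beta Z_{i-L}=U_i+\alpha U_{i-L},\qquad -1<\alpha\le\beta<1,
\]
where $U_i$ is white with unit variance and $2K$ divides $L$. The sum capacity is then the positive solution $R$ of
\begin{equation}\label{e_intro}
K\sqrt{P\,(1-e^{-2R/K})}=2\,\frac{1+\alpha e^{-R}}{1+\beta e^{-R}}\,\sinh R .
\end{equation}

The main step is the converse. We pass each output through its conditional distribution function, which turns the outputs of any code into independent standard Gaussian variables. A sender of small rate cannot be strongly correlated with these variables. On the other hand, a large sum rate forces the sum of the inputs to be strongly correlated with them. The noise memory enters only through one analytic function bounded by $1$ in the unit disk. No Gaussian extremality theorem is needed.

Several ingredients are borrowed. The transformation is Rosenblatt's \cite{Rosenblatt}. It is used in posterior matching \cite{SF} and in transport proofs of entropy inequalities \cite{Talagrand,Rioul}. Playing the individual rates against their sum is a form of dependence balance. Our codes are linear and follow the unstable-mode constructions of \cite{Kramer02,Elia,AMF}. The use of Hardy space duality for feedback capacity is in the spirit of \cite{Kim10}.

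The paper proceeds as follows. Section \ref{s_model} gives the model and Section \ref{s_tools} develops the transformed outputs. Section \ref{s_main} states the results and Section \ref{s_app} applies them to ARMA noise. The inner and outer bounds are proved in Sections \ref{s_inner} and \ref{s_outer}. Section \ref{s_coincide} shows when they meet, and Section \ref{s_lag} treats lag one. Section \ref{s_conc} lists what remains open.

\section{Channel Model}\label{s_model}

There are $K$ senders and one receiver. At time $i\geq1$ the output is
\begin{equation}
Y_i=\sum_{l=1}^K X_{l,i}+Z_i,\qquad Z_i=\sum_{k\ge0}g_kU_{i-k},
\end{equation}
where $\{U_i\}_{i\in\mathbb Z}$ are i.i.d.\ $\mathcal N(0,1)$ and the $g_k$ are real. Throughout, we assume that $\sum_k|g_k|<\infty$, that $G(z)=\sum_kg_kz^k$ has no zeros in $|z|\le1$, and that $g_0=1$. The last condition normalizes the prediction error of the noise. By Wiener's lemma, $1/G$ also has absolutely summable coefficients.

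The messages $W=(W_1,\dots,W_K)$ are uniform, mutually independent, and independent of the noise. In a code of length $n$, the input $X_{l,i}$ is a function of $(W_l,Y^{i-1})$. We write $\Eb[A_i]=\frac1n\sum_{i=1}^n\E[A_i]$, and the power constraints are $\Eb[X_{l,i}^2]\le P_l$. The receiver estimates $W$ from $Y^n$.

A tuple $(R_1,\dots,R_K)$ is \emph{achievable} if there are codes whose rates tend to it and whose average error probability $P_e^{(n)}$ tends to zero. The \emph{capacity region} is the closure of the set of achievable tuples, and $\Cs$ is the largest value of $\sum_lR_l$ in it. Logarithms are natural. Since the noise is stationary, codes may be time-shared with one another or with silence. In particular, for equal powers, $\Cs$ is attained at equal rates.

\section{Gaussianized Outputs}\label{s_tools}

Fix a code, and let $\nd$ and $\Phi$ be the standard normal density and distribution function. Define
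\[
\F_i=\sigma(\{U_k\}_{k\le0},\,Y^{i-1}),\qquad \G_{l,i}=\sigma(W_l,\F_i).
\]
Write $Y_i=S_i+U_i$. Then $S_i$ is a function of $(W,\F_i)$, and $U_i$ is independent of $(W,\F_i)$. Hence, given $\F_i$, the output $Y_i$ has a smooth positive density $f_i$. Let $F_i$ be its distribution function, let $T_i=F_i^{-1}\circ\Phi$, and put
\begin{equation}
V_i=T_i^{-1}(Y_i),\qquad D_i=\log T_i'(V_i).
\end{equation}
The following lemma is proved in Appendix \ref{a_V}.

\begin{lemma}\label{l_V}
The variable $V_i$ is standard normal and independent of $\F_i$, and $\F_{i+1}=\sigma(\F_i,V_i)$. Moreover, $D_i\ge0$ and
\begin{equation}
\E[D_i]=I(W;Y_i|\F_i),\qquad \E[V_iY_i]=\E[e^{D_i}],\qquad \E[V_iU_i]=\E[e^{-D_i}].
\end{equation}
\end{lemma}

Let $\mathcal S$ be the set of power series $\varphi(z)=\sum_k\varphi_kz^k$ with real coefficients and $|\varphi(z)|\le1$ for $|z|<1$. The symbols $\int$ and $\|\cdot\|$ without further indication denote the average and the $L^2$ norm on the unit circle.

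\begin{lemma}\label{l_schur}
Let $\varphi_k=\frac1n\sum_{i=k+1}^n\E[V_iU_{i-k}]$ for $0\le k<n$, and $\varphi_k=0$ for $k\geq n$. Then $\varphi\in\mathcal S$, and
\begin{equation}
\varphi_0=\Eb[e^{-D_i}],\qquad \Eb[V_iZ_i]=\sum_kg_k\varphi_k .
\end{equation}
\end{lemma}

\emph{Proof:} We have $\E[V_iU_m]=0$ for $m>i$ and for $m\le0$. Together with Lemma \ref{l_V}, this gives both identities. For $|z|=1$ it also gives
\[
\varphi(z)=\frac1n\E\Big[\Big(\sum_{i=1}^nz^iV_i\Big)\Big(\sum_{m=1}^nz^{-m}U_m\Big)\Big].
\]
Both sequences are orthonormal, so $|\varphi(z)|\le1$ by Cauchy--Schwarz. The maximum principle extends this to the disk. \done

\begin{lemma}\label{l_user}
Let $W_l$ have rate $R_l$, and let $b_{l,i}=\E[V_i|\G_{l,i}]$. Then
\begin{equation}\label{e_user1}
\frac1n\sum_{i=1}^nh(V_i|\G_{l,i})\ge\frac12\log(2\pi e)-R_l,
\end{equation}
\begin{equation}\label{e_user2}
\Eb[V_iX_{l,i}]\le\sqrt{P_l\,\Eb[b_{l,i}^2]}\le\sqrt{P_l\,(1-e^{-2R_l})}.
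\end{equation}
\end{lemma}

\emph{Proof:} The chain rule and Lemma \ref{l_V} give
\[
nR_l\ge\sum_iI(W_l;Y_i|\F_i)=\sum_i\big[h(V_i)-h(V_i|\G_{l,i})\big],
\]
which is \eqref{e_user1}. We have $h(V_i|\G_{l,i})\le\frac12\log\big(2\pi e(1-\E[b_{l,i}^2])\big)$, so Jensen's inequality yields $\Eb[b_{l,i}^2]\le1-e^{-2R_l}$. Since $X_{l,i}$ is $\G_{l,i}$-measurable, $\E[V_iX_{l,i}]=\E[b_{l,i}X_{l,i}]$. Now apply Cauchy--Schwarz. \done

The next lemma, proved in Appendix \ref{a_tan}, replaces Jensen's inequality for a function that need not be convex. We write $\lambda^+=\max(\lambda,0)$.

\begin{lemma}\label{l_tan}
If $R,D\ge0$, $u=D-R$ and $\lambda\le e^R$, then
\[
e^D-\lambda e^{-D}\ge e^R-\lambda e^{-R}+(e^R+\lambda e^{-R})\,u+(e^R-\lambda^+)(e^u-1-u).
\]
\end{lemma}

\section{Main Theorems}\label{s_main}

Let $\Lambda_1,\dots,\Lambda_K$ be disjoint finite subsets of $\{a\in\mathbb C:0<|a|<1\}$, with union $\Lambda$. Define
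\begin{equation}
B(z)=\prod_{a\in\Lambda}\frac{a-z}{1-\bar az},\qquad \kappa_a=\frac{G(a)}{aB'(a)} .
\end{equation}

\begin{theorem}\label{t_inner}
(\emph{Inner bound.}) Suppose that each $\Lambda_l$ is closed under conjugation and that
\begin{equation}\label{e_power}
P_l\ge\Big\|\sum_{a\in\Lambda_l}\frac{\kappa_a}{z-a}\Big\|^2,\qquad l=1,\dots,K.
\end{equation}
Then the rates $R_l=-\sum_{a\in\Lambda_l}\log|a|$ belong to the capacity region. For the channel with complex inputs and circularly symmetric $U_i$ of unit variance, the same holds without the conjugation condition, with rates counted per real dimension.
\end{theorem}

For real $\lambda$, let
\begin{equation}
N(\lambda)=\sup_{\varphi\in\mathcal S}\Big[\sum_kg_k\varphi_k-\lambda\varphi_0\Big].
\end{equation}

\begin{theorem}\label{t_outer}
(\emph{Outer bound.}) Let $(R_1,\dots,R_K)$ be in the capacity region, and let $R=\sum_lR_l$. Then, for every $\lambda\le e^R$,
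\begin{equation}\label{e_outer}
\sum_{l=1}^K\sqrt{P_l\,(1-e^{-2R_l})}\ \ge\ e^R-\lambda e^{-R}-N(\lambda).
\end{equation}
In particular, the left side is at least $2\sinh R-\|G-1\|$.
\end{theorem}

We say that the memory \emph{acts at lag $L$} if $G(z)=H(z^L)$. The channel then consists of $L$ independent channels with noise filter $H$, used in turn. For $L=2$ this means that the noise spectrum is symmetric about the middle of the band. For $0<c<1$ define
\begin{equation}\label{e_Pi}
\Pi(c)=\frac{(1-c^2)^2H(c)^2}{K^2c^2\,(1-c^{2/K})},\qquad
q_c(z)=\big(H(z)-H(c)\big)\,\frac{1-cz}{c-z}.
\end{equation}
The singularity of $q_c$ at $z=c$ is removable.

\begin{theorem}\label{t_cap}
(\emph{Sum capacity.}) Let $G(z)=H(z^L)$ and $P_1=\dots=P_K=P$. Suppose that $c\in(0,1)$ satisfies $\Pi(c)=P$ and
\begin{equation}\label{e_cond}
2\re q_c(z)\ge q_c(c)\qquad\text{for all }|z|=1 .
\end{equation}
If $2K$ divides $L$, or if $K\le2$ and $K$ divides $L$, then
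\begin{equation}
\Cs=-\log c .
\end{equation}
For every $L$, we have $(1-2K/L)(-\log c)\le\Cs\le-\log c$.
\end{theorem}

Some condition on the lag is necessary.

\begin{theorem}\label{t_lag}
(\emph{Lag one.}) In the setting of Theorem \ref{t_cap}, let $L=1$ and $K\ge2$, and let \eqref{e_cond} hold with strict inequality. Then $\Cs<-\log c$.
\end{theorem}

With many users, the bounds meet asymptotically without any condition of this kind.

\begin{theorem}\label{t_many}
(\emph{Many users.}) Fix $G$ and $P>0$, and let every user have power $P$. As $K\to\infty$,
\begin{equation}
\Cs=\tfrac12\log(KP\log K)+o(1).
\end{equation}
\end{theorem}

Without feedback the sum capacity is $\frac12\log(KP)+o(1)$, by water-filling. Feedback therefore gains $\frac12\log\log K+o(1)$, whatever the noise filter. Theorem \ref{t_many} is proved in Appendix \ref{a_many}.

\section{Applications}\label{s_app}

\subsection{ARMA noise of arbitrary order}

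Condition \eqref{e_cond} is linear in $H$, so it can be checked term by term.

\begin{corollary}\label{c_arma}
Let $H$ have no zeros in $|z|\le1$ and be of the form
\begin{equation}\label{e_class}
H(z)=1-\sum_{k=1}^m\frac{\gamma_kz}{1+\beta_kz},\qquad \gamma_k\ge0,\quad -1<\beta_k<1 .
\end{equation}
For every $P>0$, the equation $\Pi(c)=P$ has a unique root in $(0,1)$, and \eqref{e_cond} holds there. It holds strictly unless $H=1$. Thus, for the lags in Theorem \ref{t_cap}, $\Cs$ is the positive solution $R$ of
\begin{equation}\label{e_formula}
K\sqrt{P\,(1-e^{-2R/K})}=2H(e^{-R})\sinh R .
\end{equation}
\end{corollary}

\emph{Proof:} Here
\[
q_c(z)=\sum_k\frac{\gamma_k}{1+\beta_kc}\cdot\frac{1-cz}{1+\beta_kz}.
\]
The map $z\mapsto(1-cz)/(1+\beta z)$ sends the unit circle to a point or to a circle symmetric about the real axis. Its real part is therefore smallest at $z=1$ or $z=-1$. At these points,
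\[
2\,\frac{1\mp c}{1\pm\beta}-\frac{1-c^2}{1+\beta c}
=\frac{(1\mp c)^2(1\mp\beta)}{(1\pm\beta)(1+\beta c)}>0 .
\]
This proves the claims about \eqref{e_cond}, for all $c$. Next,
\[
K^2\Pi(c)=(1-c^2)H(c)^2\sum_{k=0}^{K-1}c^{2k/K-2},
\]
and $H$ is positive and nonincreasing on $[0,1]$. Hence $\Pi$ decreases strictly from $\infty$ to $0$. \done

Multiplying the inputs and the output at time $i$ by $(-1)^{\lfloor i/L\rfloor}$ replaces $H(z)$ by $H(-z)$ and leaves the capacity region unchanged. So the case in which all $\gamma_k\le0$ is also covered, with $H(-e^{-R})$ in \eqref{e_formula}. Taking $m=1$ covers every first-order filter $H(z)=(1+\alpha z)/(1+\beta z)$ with $|\alpha|,|\beta|<1$, and gives \eqref{e_intro}.

The class also contains every sum of white noise and independent first-order autoregressions with distinct coefficients $r_k\in(0,1)$, after normalization. To see this, write the spectrum in the variable $x=z+1/z$. It is a positive constant plus positive multiples of $1/(r_k+1/r_k-x)$, so it increases between its poles and its zeros interlace them. Hence $H(z)=\prod_k(1-s_kz)/(1-r_kz)$ with $r_1>s_1>\dots>r_m>s_m>0$. The partial fractions of $(H(z)-1)/z$ then have positive coefficients.

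\subsection{Earlier formulas}

For $K=L=m=1$, equation \eqref{e_formula} reads $Pc^2=(1-c^2)H(c)^2$. This is Kim's formula \cite{Kim10}.

White noise has $H=1$ and acts at every lag. Substituting $e^{2R}=1+KP\chi$ in \eqref{e_formula} gives
\[
(1+KP\chi)^{K-1}=\big(1+P\chi(K-\chi)\big)^K .
\]
This is the equation of \cite{Kramer02,SGK} and, for $K=2$, of \cite{Ozarow}. Lemmas \ref{l_V}--\ref{l_tan} thus also give a short proof of the converse in \cite{SGK}.

\subsection{Dependence on the lag}

Take two users of power $1$ and the noise $Z_i=\frac12Z_{i-L}+U_i$. For even $L$, the sum capacity is $-\log c\approx0.818$, where
\[
2c\sqrt{1-c}\,(1+c/2)=1-c^2 .
\]
With white noise it is about $0.644$. By Theorem \ref{t_lag}, the sum capacity for $L=1$ is strictly below its value for $L=2$.

This effect needs both feedback and several users. Without feedback, water-filling gives the same sum capacity for all $L$. With feedback and one user, so does Theorem \ref{t_cap}.

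\section{Proof of Achievability (Theorem \ref{t_inner})}\label{s_inner}

We identify a sequence $A_1,A_2,\dots$ with the formal series $A(z)=\sum_{i\ge1}A_iz^i$.

\textbf{Encoding scheme:} Let
\begin{equation}\label{e_Q}
Q(z)=\frac{G(z)}{B(z)}-\sum_{a\in\Lambda}\frac{\kappa_az}{z-a}.
\end{equation}
Since $Q(0)=1/B(0)\ne0$, all terminals can compute the sequence $J(z)=Y(z)/Q(z)$ causally.

Sender $l$ maps its message to points $\theta_a$, $a\in\Lambda_l$. Each $\theta_a$ lies in a grid of spacing $n|a|^n$ in the unit square of $\mathbb C$. On the real channel we take $\theta_{\bar a}=\bar\theta_a$, so that the grid is real for real $a$, and all inputs are real. The rates tend to those in the theorem. The sender computes
\begin{equation}\label{e_rec}
\xi_{a,1}=\theta_a,\qquad \xi_{a,i+1}=\frac{\xi_{a,i}-J_i}{a},\qquad
X_{l,i}=-\sum_{a\in\Lambda_l}\kappa_a\xi_{a,i}.
\end{equation}

\textbf{Power:} The recursion says that $\xi_a(z)=z\,(J(z)-a\theta_a)/(z-a)$. Substituting this and \eqref{e_Q} into $QJ=\sum_lX_l+Z$ gives
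\[
J=B\,\frac ZG+\Theta,\qquad
\Theta(z)=\sum_{a\in\Lambda}a\kappa_a\theta_a\,\frac{zB(z)}{(z-a)G(z)} .
\]
The definition of $\kappa_a$ gives $\Theta(a)=a\theta_a$ for every $a\in\Lambda$. Therefore, in
\begin{equation}\label{e_xi}
\xi_a(z)=\frac{zB(z)}{z-a}\cdot\frac{Z(z)}{G(z)}+z\,\frac{\Theta(z)-\Theta(a)}{z-a},
\end{equation}
the pole at $a$ cancels in both terms.

The coefficients of the second term tend to zero, uniformly over the messages. In the first term, $zB(z)/(z-a)$ is a stable rational filter. The $i$th coefficient of $Z/G$ differs from $U_i$ by a variable whose second moment tends to zero, because $1/G$ has summable coefficients.

It follows that $\E|\xi_{a,i}|^2$ is bounded uniformly in $i$ and $n$. Since $|zB(z)|=1$ on the unit circle, it also follows that $\Eb|X_{l,i}|^2$ tends to the right side of \eqref{e_power}. Appending a vanishing fraction of silent channel uses meets the constraints exactly.

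\textbf{Decoding errors:} By \eqref{e_rec},
\[
\theta_a-\sum_{i=1}^na^{i-1}J_i=a^n\xi_{a,n+1}.
\]
The receiver rounds the sum to the nearest grid point. By Chebyshev's inequality, the error probability is $O(n^{-2})$. \done

\section{Proof of the Outer Bound (Theorem \ref{t_outer})}\label{s_outer}

By a diagonal argument, every point of the capacity region is the limit of the rates of a sequence of codes with $P_e^{(n)}\to0$. Fix such a sequence. Lemma \ref{l_V} and Fano's inequality give
\begin{equation}\label{e_fano}
\Eb[D_i]=\frac1n\,I\big(W;Y^n\,\big|\,\{U_k\}_{k\le0}\big)\longrightarrow R .
\end{equation}
With $\varphi$ as in Lemma \ref{l_schur}, define the nonnegative quantities
\begin{align}
\Delta_1&=(e^R-\lambda^+)\,\Eb\big[e^{D_i-R}-1-(D_i-R)\big],\\
\Delta_2&=N(\lambda)-\Big[\sum_kg_k\varphi_k-\lambda\varphi_0\Big].
\end{align}
Then
\begin{align}
\sum_l\Eb[V_iX_{l,i}]
&=\Eb[V_iY_i]-\Eb[V_iZ_i]\nonumber\\
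&\stackrel{(a)}{=}\Eb[e^{D_i}]-\sum_kg_k\varphi_k\nonumber\\
&\stackrel{(b)}{=}\Eb\big[e^{D_i}-\lambda e^{-D_i}\big]-N(\lambda)+\Delta_2\nonumber\\
&\stackrel{(c)}{\ge}e^R-\lambda e^{-R}-N(\lambda)+\Delta_1+\Delta_2-o(1),\label{e_chain}
\end{align}
where
\begin{itemize}
\item[(a)] uses Lemmas \ref{l_V} and \ref{l_schur},
\item[(b)] uses the definition of $\Delta_2$ and the identity $\varphi_0=\Eb[e^{-D_i}]$,
\item[(c)] uses Lemma \ref{l_tan}, the bound $D_i\ge0$, and \eqref{e_fano}.
\end{itemize}
Bounding the left side by \eqref{e_user2} proves \eqref{e_outer}. For the last claim, take $\lambda=1$ and note that $N(1)\le\|G-1\|$ by Cauchy--Schwarz. \done

\section{A Sufficient Condition for the Bounds to Meet}\label{s_coincide}

We prove Theorem \ref{t_cap}. Write $H(z)=\sum_kh_kz^k$ and $q=q_c$, and put
\begin{equation}\label{e_dual}
\varphi^*(z)=\frac{c-z}{1-cz},\qquad w=2\re q-q(c),\qquad
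\lambda=H(c)+\frac{q(c)-q(0)}{c}.
\end{equation}
Thus $H-H(c)=\varphi^*q$ and $cq(0)=1-H(c)$. Condition \eqref{e_cond} says that $w\ge0$ on the unit circle.

\begin{lemma}\label{l_dual}
Under \eqref{e_cond} we have $\lambda<1/c$, and every $\varphi\in\mathcal S$ satisfies
\begin{equation}\label{e_cert}
\sum_kh_k\varphi_k-\lambda\varphi_0=\int w\,\re\big(\varphi^*\bar\varphi\big)\le\int w .
\end{equation}
Equality holds for $\varphi=\varphi^*$. Furthermore,
\begin{equation}\label{e_value}
\frac1c-\lambda c-\int w=H(c)\Big(\frac1c-c\Big).
\end{equation}
\end{lemma}

\emph{Proof:} Let $[\,\cdot\,]_+$ keep the nonnegative powers of $z$ in a Fourier series. Since $q$ has real coefficients,
\[
[\bar q]_+=q(0),\qquad \Big[\frac{\bar q}{1-cz}\Big]_+=\frac{q(c)}{1-cz}.
\]
Now $\varphi^*-1/c$ is a multiple of $1/(1-cz)$, so $[\varphi^*\bar q]_+=q(0)/c+q(c)(\varphi^*-1/c)$. Hence
\[
[\varphi^*w]_+=H-H(c)+[\varphi^*\bar q]_+-q(c)\varphi^*=H-\lambda .
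\]
Pairing with $\varphi$ gives the identity in \eqref{e_cert}. The inequality, and the case of equality, follow from $w\ge0$ and $|\varphi|\le1=|\varphi^*|$ on the circle. Equation \eqref{e_value} follows by substituting $\int w=2q(0)-q(c)$.

The function $w$ is harmonic and nonnegative in the disk, with $w(c)=q(c)$ and $w(0)=2q(0)-q(c)$. Harnack's inequality $w(c)\le w(0)(1+c)/(1-c)$ becomes $q(c)\le(1+c)q(0)$. Thus
\[
\lambda\le H(c)+q(0)=\frac1c-\frac{1-c}{c}\,H(c).
\]
Finally, $H(c)>0$ because $H(0)=1$ and $H$ has no zeros in the disk. \done

\emph{Proof of Theorem \ref{t_cap}:} We begin with the converse. If $\varphi\in\mathcal S$, then $\sum_k\varphi_{kL}z^k\in\mathcal S$, as one sees by averaging $\varphi$ over rotations by $L$th roots of unity. Lemma \ref{l_dual} therefore gives $N(\lambda)\le\int w$.

Suppose that $\Cs>R=-\log c$. Time-sharing with silence achieves rate $R/K$ for every user with some power $P'<P$. Theorem \ref{t_outer} and \eqref{e_value} give
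\[
K\sqrt{P'(1-c^{2/K})}\ge H(c)\Big(\frac1c-c\Big).
\]
This says that $P'\ge\Pi(c)=P$, a contradiction.

For the direct part, consider first the complex channel with filter $H(z^K)$. Give user $l$ the single point $a_l=c^{1/K}e^{2\pi jl/K}$, where $j=\sqrt{-1}$. Then $B(z)=\pm\varphi^*(z^K)$, so
\[
|a_lB'(a_l)|=\frac{Kc}{1-c^2},\qquad
\Big\|\frac{\kappa_{a_l}}{z-a_l}\Big\|^2=\frac{|\kappa_{a_l}|^2}{1-c^{2/K}}=\Pi(c).
\]
Theorem \ref{t_inner} gives sum rate $-\log c$ per real dimension at power $P$.

A real channel with filter $H(z^{2K})$ becomes this complex channel when consecutive pairs of uses are taken as real and imaginary parts and divided by $\sqrt2$. For $K\le2$ the points $a_l$ are real, so the scheme also runs directly on the real channel with filter $H(z^K)$.

For general $L$, the noise subsequences in the $L$ residue classes modulo $L$ are independent, and each has filter $H$. Any $L'$ of these classes form a channel with filter $H(z^{L'})$. Divide the classes into groups of $L'=2K$, or of $L'=K$ if $K\le2$, and run the scheme on each group. Fewer than $2K$ classes are left unused, and none under the divisibility conditions of the theorem. \done

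\section{Memory at Lag One}\label{s_lag}

We prove Theorem \ref{t_lag}. The idea is that equality in the converse would require a sender to learn more about the noise than a Gaussian output can reveal. We use the following continuity property, proved in Appendix \ref{a_mmse}.

\begin{lemma}\label{l_mmse}
Let $U$ be standard normal and independent of $S^{(m)}$. If $S^{(m)}+U$ converges in distribution to $\mathcal N(0,\sigma^2)$, then
\[
\E\big[\operatorname{Var}(U\,|\,S^{(m)}+U)\big]\to1-\sigma^{-2}.
\]
\end{lemma}

\emph{Proof of Theorem \ref{t_lag}:} Let $R=-\log c$ and $s=c^{1/K}$, so that $c<s<1$. Suppose that $\Cs=R$. Take codes with $P_e^{(n)}\to0$ whose individual rates tend to $R/K$, and take $\lambda$ from \eqref{e_dual}.

By Lemma \ref{l_dual}, $N(\lambda)=\int w$. Since $\Pi(c)=P$, the two sides of \eqref{e_outer} are equal. Comparing \eqref{e_user2} with \eqref{e_chain}, we get
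\begin{equation}\label{e_tight}
\Delta_1\to0,\qquad\Delta_2\to0,\qquad \Eb[b_i^2]\to1-s^2 .
\end{equation}
Here and below $b_i=b_{1,i}$ and $\G_i=\G_{1,i}$. We compute the limit of
\[
v_n=\Eb\big[\operatorname{Var}(U_i|\G_{i+1})\big]
\]
in two ways.

\emph{First computation.} We have
\[
\Delta_2=\int w\,\big(1-\re\varphi^*\bar\varphi\big)\ge\tfrac12\Big(\min_{|z|=1}w\Big)\|\varphi-\varphi^*\|^2 ,
\]
and the minimum is positive. So $\varphi_0\to c$ and $\varphi_1\to-(1-c^2)$. For $i<n$, let
\[
\eta_i=V_{i+1}-cV_i-cU_{i+1}+U_i .
\]
Expanding the square gives
\[
\frac1n\sum_{i<n}\E[\eta_i^2]=2(1+c^2)+2\varphi_1-4c\varphi_0+o(1)\longrightarrow0 .
\]
Since $V_i$ is $\G_{i+1}$-measurable and $U_{i+1}$ is independent of $(U_i,\G_{i+1})$,
\[
V_{i+1}-b_{i+1}=cU_{i+1}-\big(U_i-\E[U_i|\G_{i+1}]\big)+\big(\eta_i-\E[\eta_i|\G_{i+1}]\big),
\]
and the first two terms on the right are orthogonal. Taking mean squares and using \eqref{e_tight},
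\begin{equation}\label{e_v1}
v_n\to s^2-c^2 .
\end{equation}

\emph{Second computation.} Let the time $i$ be uniform on $\{1,\dots,n\}$ and independent of everything else. As $\lambda<e^R$, the relation $\Delta_1\to0$ implies $\Eb|e^{D_i}-1/c|\to0$. For any $A>0$, on the event $|V_i|\le A$,
\[
\big|Y_i-T_i(0)-V_i/c\big|\le\int_{-A}^A|T_i'(v)-1/c|\,dv
\le\frac{\E\big[\,|e^{D_i}-1/c|\,\big|\,\F_i\big]}{\nd(A)} .
\]
Hence $Y_i-T_i(0)-V_i/c\to0$ in probability.

Next, the average relative entropy of the conditional law of $V_i$ given $\G_i$ with respect to $\mathcal N(b_i,s^2)$ is
\[
-\frac1n\sum_ih(V_i|\G_i)+\frac12\log(2\pi s^2)+\frac{1-\Eb[b_i^2]}{2s^2}.
\]
It tends to zero by \eqref{e_user1} and \eqref{e_tight}. By Pinsker's inequality and the preceding paragraph, the conditional law of $Y_i-T_i(0)-b_i/c$ given $\G_i$ tends to $\mathcal N(0,s^2/c^2)$ in mean bounded-Lipschitz distance.

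The shift $T_i(0)+b_i/c$ is $\G_i$-measurable. Also $\G_{i+1}=\sigma(\G_i,Y_i)$ and $Y_i=S_i+U_i$, with $U_i$ independent of $(S_i,\G_i)$. We may therefore apply Lemma \ref{l_mmse} to the conditional laws. The mean-square error in that lemma is always at most $1$, so bounded convergence gives
\begin{equation}\label{e_v2}
v_n\to1-c^2/s^2 .
\end{equation}

Equations \eqref{e_v1} and \eqref{e_v2} force $(1-s^2)(s^2-c^2)=0$, which contradicts $c<s<1$. \done

\section{Conclusions and Future Directions}\label{s_conc}

We have computed the feedback sum capacity of a class of Gaussian MACs in which the senders profit both from cooperation and from noise memory. A linear code with one unstable mode per user, in each group of channel uses, is optimal. The outer bound applies to arbitrary powers and noise filters, and for equal powers it is asymptotically tight as the number of users grows.

Our exact results concern the sum rate at equal powers. Unequal powers and the rest of the capacity region remain open for colored noise. So does the exact sum capacity at lag one, even for two users and first-order noise. Theorem \ref{t_lag} shows that the formula must change there. A quantitative form of Lemma \ref{l_mmse} would give an explicit improvement of the outer bound in that case.

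\appendices

\section{Proof of Lemma \ref{l_V}}\label{a_V}

Given $\F_i$, the variable $F_i(Y_i)$ is uniform and $T_i$ is an increasing bijection of $\mathbb R$. This proves the first sentence of the lemma.

The function $\Psi=\nd\circ\Phi^{-1}$ satisfies $\Psi''=-1/\Psi$, so it is concave. By Jensen's inequality,
\[
f_i(y)=\E\big[\Psi(\Phi(y-S_i))\,\big|\,\F_i\big]\le\Psi(F_i(y)).
\]
Since $e^{D_i}=\nd(V_i)/f_i(Y_i)$ and $\nd(V_i)=\Psi(F_i(Y_i))$, this gives $D_i\ge0$. The same formula for $e^{D_i}$ gives
\[
\E[D_i]=h(Y_i|\F_i)-h(V_i)=h(Y_i|\F_i)-h(U_i)=I(W;Y_i|\F_i).
\]

For an increasing $C^1$ function $T$ and a standard normal $V$, Tonelli's theorem gives $\E[V(T(V)-T(0))]=\E[T'(V)]$. Apply this to $T_i$, conditionally on $\F_i$, to get $\E[V_iY_i]=\E[e^{D_i}]$. Apply it to $u\mapsto T_i^{-1}(S_i+u)$, conditionally on $(S_i,\F_i)$, to get $\E[V_iU_i]=\E[e^{-D_i}]$. \done

\section{Proof of Lemma \ref{l_tan}}\label{a_tan}

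We have
\[
e^D-\lambda e^{-D}-\big(e^R-\lambda e^{-R}\big)-(e^R+\lambda e^{-R})u
=e^R(e^u-1-u)-\lambda e^{-R}(e^{-u}-1+u).
\]
So it suffices to show that
\[
0\le e^{-u}-1+u\le e^R(e^u-1-u)\qquad\text{for }u\ge-R .
\]
The left inequality is standard. For $u\ge0$, the right one follows from $\sinh u\ge u$. For $u=-v$ with $0\le v\le R$, its right side is at least $e^v(e^{-v}-1+v)$. This is at least $e^v-1-v$, because $v/2\ge\tanh(v/2)$. \done

\section{Proof of Lemma \ref{l_mmse}}\label{a_mmse}

By characteristic functions, $S^{(m)}$ converges in distribution to $S\sim\mathcal N(0,\sigma^2-1)$. Let $p_m$ be the density of $S^{(m)}+U$. The conditional mean of $U$ given $S^{(m)}+U=y$ is $-p_m'(y)/p_m(y)$. The mean-square error is therefore $1-\int_{\mathbb R}p_m'^2/p_m$.

By Cauchy--Schwarz,
\[
\frac{p_m'(y)^2}{p_m(y)}\le k_m(y):=\E\big[(y-S^{(m)})^2\,\nd(y-S^{(m)})\big].
\]
The functions $p_m$, $p_m'$ and $k_m$ converge pointwise to the corresponding functions for $S$. Each $k_m$ has integral $1$, and so does their limit. By the generalized dominated convergence theorem, $\int_{\mathbb R}p_m'^2/p_m\to\sigma^{-2}$. \done

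\section{Proof of Theorem \ref{t_many}}\label{a_many}

\emph{Converse.} Let $R=\Cs$. Theorem \ref{t_outer}, the inequality $1-e^{-x}\le x$ and Cauchy--Schwarz give
\[
e^R\le\sqrt{2KPR}+1+\|G-1\| .
\]
This implies $2R\le(1+o(1))\log K$. Substituting back gives $R\le\frac12\log(KP\log K)+o(1)$.

\emph{Achievability.} Fix $\delta\in(0,1)$ and let $r=\frac12\log\big((1-\delta)KP\log K\big)$. For $m=1,\dots,2K$, put
\[
\omega_m=\frac{\pi(2m-1)}{2K},\qquad r_m=r-\log|G(e^{j\omega_m})|,\qquad
x_m=\frac{r_m}{2K},\qquad a_m=e^{-x_m+j\omega_m}.
\]
For large $K$ these are $K$ conjugate pairs of points in the disk. Give one pair to each user. Since $\log|G|$ is continuous on the circle and $\int\log|G|=\log G(0)=0$, the sum rate is $\sum_mx_m=r+o(1)$.

We estimate the powers. All error terms below are uniform in $m$. We have
\[
|a_mB'(a_m)|=\frac{|a_m|}{1-|a_m|^2}\prod_{k\ne m}\Big|\frac{a_k-a_m}{1-\bar a_ka_m}\Big|,\qquad
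\Big|\frac{a_k-a_m}{1-\bar a_ka_m}\Big|^2=
\frac{\sinh^2\frac{x_k-x_m}2+t_{km}^2}{\sinh^2\frac{x_k+x_m}2+t_{km}^2},
\]
where $t_{km}=\sin\frac{\omega_k-\omega_m}{2}$. If $d$ is the cyclic distance between $k$ and $m$, then $|t_{km}|\ge d/K$.

Compare this with the configuration in which every $x_k$ equals $x_m$. There $B(z)=\pm(z^{2K}+e^{-r_m})/(1+e^{-r_m}z^{2K})$, so $|a_mB'(a_m)|\ge2Ke^{-r_m}$. Passing to the actual configuration does not decrease any numerator. It increases the logarithm of the $k$th denominator by at most
\[
O\Big(\frac{r\,|r_k-r_m|}{r^2+d^2}\Big).
\]
The terms with $d\le\sqrt K$ sum to $o(1)$, because $\log|G|$ is uniformly continuous and $\sum_{d\geq1}r/(r^2+d^2)=O(1)$. The remaining terms sum to $O(r/\sqrt K)$. Hence $|a_mB'(a_m)|\ge(1-o(1))\,2Ke^{-r_m}$. As $G$ is continuous on the closed disk,
\[
|\kappa_{a_m}|\le(1+o(1))\,\frac{e^r}{2K}.
\]

For a conjugate pair,
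\[
\Big\|\frac{\kappa}{z-a}+\frac{\bar\kappa}{z-\bar a}\Big\|^2\le2|\kappa|^2\Big(\frac1{1-|a|^2}+\frac1{|1-a^2|}\Big).
\]
Now $1-|a_m|^2=(1+o(1))\,r/K$. Also $|1-a_m^2|\ge2|a_m|\,|\sin\omega_m|$, so $\sum_m|1-a_m^2|^{-1}=O(K\log K)$. The total power of all users is therefore at most
\[
(1+o(1))\,\frac{e^{2r}}{4K^2}\Big(\frac{2K^2}{r}+O(K\log K)\Big)=(1-\delta+o(1))\,KP .
\]
By time-sharing over the $K$ cyclic assignments of pairs to users, each user has power at most $P$ when $K$ is large. Theorem \ref{t_inner} gives $\Cs\ge r-o(1)$, and $\delta$ was arbitrary. \done

\end{document}
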